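# One-level Schwarz preconditioning of the Helmholtz equation without an absorption threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, Graham and Spence proved that GMRES with the one-level SORAS preconditioner converges independently of the wavenumber $k$, provided the Helmholtz problem has sufficiently large absorption. We remove this requirement. Theorem 1 is an explicit iteration bound for arbitrary absorption in the problem, including zero, when the local problems carry a positive shift. It allows rough coefficients, obstacles and shrinking subdomains. For a stable problem, generous overlap and a suitable shift, the bound is linear, up to logarithms, in the number of subdomains across the domain. Theorem 2 gives $k$-independent convergence with no absorption in either the problem or the preconditioner, for nontrapping media and any fixed polyhedral decomposition.

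## 1. Setting and results

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polyhedron with Dirichlet boundary $\Gamma_D$, possibly empty. The real symmetric matrix $A$ and the real scalar $n$ are in $L^\infty$ and uniformly positive. For $D\subset\Omega$ and $0\le\varepsilon\le k^2$, put
$$
a_{\varepsilon,D}(u,v)=k^{-2}\Big(\int_D A\nabla u\cdot\nabla v-(k^2+i\varepsilon)\int_D nuv-i\eta\int_{\partial D\setminus\Gamma_D}\sqrt n\,uv\Big),
$$
$$
\|v\|_0^2=\int_D n|v|^2,\qquad \|v\|^2=k^{-2}\int_D A\nabla v\cdot\nabla\bar v+\|v\|_0^2 .
$$
We assume $\operatorname{Re}\eta\ge k$, $\operatorname{Im}\eta\ge0$ and $|\eta|\le2k$, with the same $\eta$ in all forms. This includes both choices in [1]. Negative absorption reduces to this case by conjugation. Forms and duality pairings are **bilinear**, and $^\top$ denotes the transpose.

Let $V$ be the Lagrange finite element space of degree $p$, vanishing on $\Gamma_D$, on a shape-regular simplicial mesh of width $h$. Let $I_h$ be nodal interpolation. The subdomains $\Omega_1,\dots,\Omega_N$ are Lipschitz unions of elements, and each element lies in at most $\Lambda$ of them. The continuous functions $\chi_\ell\ge0$ sum to one, vanish on $\Omega\setminus\Omega_\ell$, and satisfy
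$$
|\nabla\chi_\ell|\le\delta^{-1},\qquad|\nabla^2\chi_\ell|\le\delta^{-2}\qquad\text{on each element}.
$$
Our $\delta$ is the quantity $\delta/C_\chi$ of [1], where the $\chi_\ell$ are piecewise linear.

Give $\mathbf V=\prod_\ell V|_{\Omega_\ell}$ the product norms, and define
$$
Jv=(I_h(\chi_\ell v))_\ell,\qquad E\mathbf w=\sum_\ell I_h(\chi_\ell w_\ell).
$$
Let $\mathbf A:\mathbf V\to\mathbf V'$ be the operator of $\mathbf a=\sum_\ell a_{\varepsilon,\Omega_\ell}$. Let $\mathcal A:V\to V'$ be the operator of $a=a_{\varepsilon_0,\Omega}$. Thus $\varepsilon_0$ is the absorption in the problem and $\varepsilon$ is the absorption in the preconditioner. The SORAS preconditioner of Kimn and Sarkis [2] and the preconditioned operator are
$$
B^{-1}=E\mathbf A^{-1}E^\top,\qquad T=B^{-1}\mathcal A .
$$
For $\varepsilon_0=\varepsilon$, the matrix of $T$ is exactly the one studied in [1]. We apply GMRES to $T$ in the inner product of $\|\cdot\|$.

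### 1.2 Previously known results

The main theorem of Gong, Graham and Spence [1, §5] extends that of Graham, Spence and Zou [3]; an abstract version is in [4]. It assumes $\varepsilon_0=\varepsilon$, $kh\to0$, $k\delta\to\infty$ and
$$
\frac{k}{\varepsilon\delta}\le\frac1{40\Lambda^2\,\mathcal C_{\rm local}},\qquad 
\mathcal C_{\rm local}=\max_\ell\frac{A_{\max,\ell}}{\min\{A_{\min,\ell},n_{\min,\ell}\}}. \tag{1}
$$
It concludes that, for large $k$, the field of values of $T$ avoids the origin and the GMRES iteration count is bounded. The computations in [1] show the field of values containing the origin at lower absorption.

The shifted operator is a good preconditioner for the unshifted one when $\varepsilon/k$ is *small* [5], whereas (1) needs $\varepsilon/k$ to be *large*. As [3, §1.1] points out, the two results therefore do not combine to cover $\varepsilon_0=0$.

Later work without absorption treats other methods.

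- For restricted Schwarz methods with impedance conditions, convergence is proved for strip decompositions, conditionally on bounds for impedance-to-impedance maps [6, 7]. The composite maps in general behave badly at high frequency [8].
- With perfectly matched layers, $k$-independent convergence is proved for the continuous iteration on fixed decompositions into boxes, in smooth nontrapping media [9]. With overlap of order $k^{-1}\log k$, iteration counts of order $k$ are observed numerically [10].
- Two-level methods converge in $O(1)$ or $O(\log k)$ iterations, but use a coarse problem of dimension at least about $k^d$; see [11] and its references.
- The method of [12] uses $O(k)$ global shifted solves.

I know of no earlier $k$-independent iteration bound for SORAS with $\varepsilon_0=0$.

### 1.3 New results

Let $c_{\max}=\operatorname{ess\,sup}(|A|/n)^{1/2}$ be the maximal wave speed. Let $C_*$ be the interpolation constant of Lemma 4. It depends only on $p$, the shape regularity and the bounds on $A,n$. Put
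$$
\gamma=\frac\varepsilon{k^2},\qquad \kappa=\frac{c_{\max}+C_*kh}{k\delta},\qquad 
\sigma=\frac\kappa\gamma=(c_{\max}+C_*kh)\frac{k}{\varepsilon\delta},\qquad \beta=\|\mathcal A^{-1}\|_{V'\to V}.
$$

**Theorem 1.** *There are $\kappa_0,C>0$, depending only on $\Lambda$, with the following property. Suppose that $h\le k^{-1}\le\delta$, $\kappa\le\kappa_0$, $0\le\varepsilon_0\le\varepsilon\le k^2$, $\varepsilon>0$, and $\mathcal A$ is invertible. Let $R=3+\sigma+\gamma\beta$. Then GMRES reduces the residual by any factor $\mathrm{tol}\in(0,\frac12]$ in at most*
$$
C\,R^{\,1+C\sigma}\,\log\frac{\log R}{\mathrm{tol}}
$$
*iterations.*

There are three direct consequences.

**(a) Condition (1) is unnecessary.** If $\varepsilon_0=\varepsilon$, then $\gamma\beta\le3$ by (3) below. The count is then bounded in terms of $\sigma$, $\Lambda$ and $\mathrm{tol}$, for *every* value of $\sigma$. For fixed subdomains this covers $\varepsilon=\alpha k$ for every $\alpha>0$. Since $c_{\max}^2\le\mathcal C_{\rm local}$, the regime of [1] lies within the case $\sigma\le1$.

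**(b) The problem needs no absorption.** Let $\varepsilon_0=0$ and $\beta=O(k)$. This is the usual stability bound for a nontrapping problem on a mesh in the quasi-optimal regime; see [1, §3.3]. For fixed subdomains and $\varepsilon=\alpha k$, with any $\alpha>0$, the count is independent of $k$. This closes the gap between [3] and [5].

**(c) Shrinking subdomains.** Let $\varepsilon_0=0$ and $\nu\ge3+\kappa\beta$, and suppose $\kappa\log\nu\le1$. Choose $\varepsilon=k^2\kappa\log\nu$. Then $\sigma=1/\log\nu$ and $R\le4+\nu\log\nu$, so the count is at most
$$
C\,\nu\log\nu\,\log\frac{\log\nu}{\mathrm{tol}} .
$$
If $\beta=O(k)$, one can take $\nu$ of order $1/\delta$. In particular, if $\delta$ is a sufficiently large multiple of $k^{-1}\log k$, then $O(k\log\log k)$ iterations suffice for a fixed tolerance.

For comparison, let $H$ be the largest subdomain diameter. One application of $T$ enlarges supports by $O(H)$, so order $1/H$ iterations are needed for a localized source to reach the far side of $\Omega$. When $\delta\sim H$, bound (c) matches this up to logarithms.

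The second theorem removes the shift from the preconditioner too. Let $\vartheta$ be the least number such that, for every $\ell$ and $f\in L^2(\Omega_\ell)$, the solution of
$$
a_{\varepsilon,\Omega_\ell}(u,v)=k^{-2}\int_{\Omega_\ell} fv\qquad\text{for all }v
$$
and its Galerkin approximation $u_h$ exist uniquely and satisfy $k\|u-u_h\|\le\vartheta\|f\|_{L^2}$.

Smallness of $\vartheta$ is the usual requirement that the pollution error be controlled, here on the subdomains only. For example, for constant coefficients, $\varepsilon=0$, $\eta=k$, $p=1$ and convex subdomains, $\vartheta\le C(kh+k^3h^2)$ when $k^3h^2$ is small [13].

**Theorem 2.** *Let $\Gamma_D=\emptyset$. Fix $\Omega$, the $\Omega_\ell$, the $\chi_\ell$, $p$ and the shape regularity. Let $A,n$ be smooth and positive on $\mathbb R^d$, and constant outside a compact set. Assume they are nontrapping: no Hamiltonian trajectory of $\mathfrak p=A(x)\xi\cdot\xi-n(x)$ in $\{\mathfrak p=0\}$ stays over $\overline\Omega$ for all time.*

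*Then there are $k_0,c,C>0$ such that, whenever*
$$
k\ge k_0,\qquad 0\le\varepsilon_0=\varepsilon\le k^2,\qquad kh+\vartheta\le c,
$$
*the operator $T$ is invertible and the GMRES residuals satisfy $\|r_j\|\le Ce^{-cj}\|r_0\|$.*

This includes $\varepsilon_0=\varepsilon=0$. The subdomains need not be convex or star-shaped, and cross points are allowed. Unlike those of Theorem 1, the constants are not explicit in the decomposition.

**Other norms.** Both proofs bound $\|q(T)\|$ for a polynomial with $q(0)=1$. They therefore apply in the $\mathsf D_k$ inner product of [1], with $\mathrm{tol}$ multiplied by a constant depending on the bounds for $A,n$. On quasi-uniform meshes they apply in the Euclidean inner product, with $\mathrm{tol}$ multiplied by a constant times $kh$. Since $\mathcal AB^{-1}=T^\top$, they also cover right preconditioning in the dual norm.

**Method.** Both $\mathcal A$ and $B$ are dissipative. We use this to bound $(T+\lambda)^{-1}$ for $\lambda$ in a sector around $[0,\infty)$. Such a bound suffices for GMRES, wherever the field of values lies.

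## 2. From resolvent bounds to GMRES

The next lemma combines the classical conformal-mapping acceleration of the Neumann series [14] with Babenko's summation method [15].

**Lemma 3.** *Suppose $\|T\|\le\mathsf a$, $\|T^{-1}\|\le\mathsf b$, and $\|(T+\lambda)^{-1}\|\le K/|\lambda|$ for $|\arg\lambda|<\theta\le\pi/2$. Put $\mathsf N=9(16\mathsf{ab})^{\pi/(2\theta)}$. For each $j$ there is a polynomial $q$ of degree at most $j$ with*
$$
q(0)=1,\qquad\|q(T)\|\le(2+K)e^{-j/\mathsf N}.
$$

*Proof.* The set
$$
U=\{|\lambda|<1/(2\mathsf b)\}\cup\{|\arg\lambda|<\theta\}\cup\{|\lambda|>2\mathsf a\}\cup\{\infty\}
$$
is simply connected in the Riemann sphere. On $U$ we have $\|T(T+\lambda)^{-1}\|\le2+K$, by the hypothesis and Neumann series. Let $\psi$ map the unit disc conformally onto $U$, with $\psi(0)=\infty$ and $\psi(r)=0$ for some $0<r<1$.

Estimate the hyperbolic distance in $U$ along $\infty\to4\mathsf a\to1/(4\mathsf b)\to0$. By the Schwarz–Pick lemma, the three steps are bounded by the distances in the outer disc, the sector and the inner disc. Hence
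$$
\log\frac{1+r}{1-r}\le\log3+\frac\pi{2\theta}\log(16\mathsf{ab})+\log3=\log\mathsf N,
$$
and so $r\le e^{-1/\mathsf N}$.

Write $G(w)=T(T+\psi(w))^{-1}=\sum_{l\ge1}G_lw^l$. Since $1/\psi(w)=O(w)$, each $G_l$ is a polynomial in $T$ of degree at most $l$ without constant term. Since $G(r)=I$,
$$
q(T):=I-\sum_{1\le l<j}(r^l-r^{2j-l})G_l=r^j\sum_{l\ge1}r^{|l-j|}G_l .
$$
The last sum is the limit, as $s\uparrow1$, of the average of $e^{-ij\phi}G(se^{i\phi})$ against the Poisson kernel $P_r(\phi)$. Its norm is therefore at most $2+K$. ∎

## 3. Proof of Theorem 1

In this section, the constants in $\lesssim$ and $O(\cdot)$ depend only on $\Lambda$. We take $\kappa_0\le1$.

Taking real and imaginary parts gives
$$
\|v\|^2\le2\|v\|_0^2+\operatorname{Re}a_{\varepsilon,D}(v,\bar v),\qquad
-\operatorname{Im}a_{\varepsilon,D}(v,\bar v)\ge\gamma\|v\|_0^2+k^{-1}\!\int_{\partial D\setminus\Gamma_D}\!\sqrt n|v|^2. \tag{2}
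$$
Consequently
$$
\gamma\|v\|^2\le3|a_{\varepsilon,D}(v,\bar v)|. \tag{3}
$$

### 3.1 Multipliers and the commutator

This subsection adapts estimates from [1, 3]. A continuous function $g$ has *size $K$* if $|\nabla^jg|\le K\delta^{-j}$ on each element, for $j=0,1,2$.

**Lemma 4.** *Let $h\le k^{-1}\le\delta$ and let $g$ have size $K$. Let $v,w$ be finite element functions on a union of elements $D$, and put $e=I_h(gv)-gv$. Then*
$$
\|e\|\le KC_*\frac h\delta\|v\|,\qquad \|e\|_0\le KC_*\frac h\delta\|v\|_0,\qquad |a_{\varepsilon,D}(e,w)|\le KC_*\frac h\delta\|v\|\|w\|,
$$
*where $C_*$ depends only on $p$, the shape regularity and the bounds on $A,n$.*

*Proof.* On an element $\tau$, let $g_0,v_0$ be the values at the barycentre. Let $g_1$ be the affine Taylor polynomial of $g$ there. Then
$$
gv=[g_0v+(g_1-g_0)v_0]+(g_1-g_0)(v-v_0)+(g-g_1)v,
$$
and $I_h$ reproduces the bracket. Therefore, on $\tau$,
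$$
\|e\|_{L^\infty}+h_\tau\|\nabla e\|_{L^\infty}\le CKh_\tau^2\big(\delta^{-1}\|\nabla v\|_{L^\infty}+\delta^{-2}\|v\|_{L^\infty}\big).
$$
By equivalence of norms on polynomials, the right side is at most $CKh_\tau^2k\delta^{-1}|\tau|^{-1/2}\|v\|$. By the inverse inequality, it is also at most $CK(h_\tau/\delta)|\tau|^{-1/2}\|v\|_0$. Integrating gives the volume estimates. For the boundary term, use also $|\partial\tau|\le C|\tau|/h_\tau$ and $\|w\|_{L^\infty}\le C|\tau|^{-1/2}\|w\|$. Finally, sum over $\tau$. ∎

Thus $v\mapsto I_h(gv)$ has norm at most $K(1+\kappa)$ in both norms. So $E$ and $J$ are $O(1)$ in both norms.

Put $m=\sum_\ell\chi_\ell^2\in[1/\Lambda,1]$. The operator $M=EJ$ is nodal multiplication by $m$. For $\operatorname{Re}\lambda\ge0$, the function $(m+\lambda)^{-1}$ has size $O((1+|\lambda|)^{-1})$. Hence
$$
\|(M+\lambda)^{-1}\|\lesssim(1+|\lambda|)^{-1}. \tag{4}
$$

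Let $\langle\mathcal Nu,v\rangle=\int_\Omega nuv$ and $\gamma'=(\varepsilon-\varepsilon_0)/k^2\in[0,\gamma]$. The operator of $a_{\varepsilon,\Omega}$ is $\mathcal A-i\gamma'\mathcal N$. Define
$$
\mathcal C=\mathbf AJ-E^\top(\mathcal A-i\gamma'\mathcal N).
$$
Since $I_h(\chi_\ell w_\ell)$ vanishes on $\partial\Omega_\ell\cap\Omega$,
$$
\langle\mathcal Cv,\mathbf w\rangle=\sum_\ell\big[a_{\varepsilon,\Omega_\ell}(I_h(\chi_\ell v),w_\ell)-a_{\varepsilon,\Omega_\ell}(v,I_h(\chi_\ell w_\ell))\big].
$$
Without $I_h$, the summand equals $k^{-2}\int A\nabla\chi_\ell\cdot(v\nabla w_\ell-w_\ell\nabla v)$. Its modulus is at most $c_{\max}(k\delta)^{-1}\|v|_{\Omega_\ell}\|\|w_\ell\|$. Lemma 4 therefore gives $\|\mathcal C\|\lesssim\kappa$. By (3),
$$
T=M-E\mathbf A^{-1}(\mathcal C-i\gamma'E^\top\mathcal N),\qquad\|T\|\lesssim1+\sigma. \tag{5}
$$

### 3.2 The inverse of the preconditioner

For $F\in V'$ and $\mathbf w=\mathbf A^{-1}E^\top F$, we have $\mathbf a(\mathbf w,\bar{\mathbf w})=\langle F,\overline{E\mathbf w}\rangle$. If $E\mathbf w=0$, then $\mathbf w=0$ by (3), and $F=0$ because $E$ is onto. So $E\mathbf A^{-1}E^\top$ does have an inverse $B$, and $B^\top=B$.

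Given $u\in V$, set $\mathbf w=\mathbf A^{-1}E^\top Bu$. Then
$$
E\mathbf w=u,\qquad\langle Bu,\bar u\rangle=\mathbf a(\mathbf w,\bar{\mathbf w}),\qquad M^\top Bu=J^\top\mathbf A\mathbf w=\mathcal Au-i\gamma'\mathcal Nu+\mathcal C^\top\mathbf w. \tag{6}
$$
The vector $\mathbf y=\mathbf w-JM^{-1}u$ lies in $\ker E$. Hence $\mathbf a(\mathbf y,\bar{\mathbf y})=-\langle\mathcal CM^{-1}u,\bar{\mathbf y}\rangle$, and (3) gives $\|\mathbf y\|\lesssim\sigma\|u\|$. Thus
$$
\|u\|\lesssim\|\mathbf w\|\lesssim(1+\sigma)\|u\|,\qquad\|u\|_0\lesssim\|\mathbf w\|_0. \tag{7}
$$
Transposing the last identity of (6) gives $BM=\mathcal A+\mathcal R$, where
$$
\|\mathcal R\|\lesssim\gamma+\kappa(1+\sigma)\lesssim\gamma(1+\sigma)^2 .
$$
So $B(M+\lambda)=(\mathcal A+\lambda B)+\mathcal R$. Whenever $\operatorname{Re}\lambda\ge0$ and $\mathcal A+\lambda B$ is invertible, it follows that
$$
(T+\lambda)^{-1}=(\mathcal A+\lambda B)^{-1}B=\big[I+(\mathcal A+\lambda B)^{-1}\mathcal R\big](M+\lambda)^{-1}. \tag{8}
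$$
At $\lambda=0$ this gives
$$
\|T^{-1}\|\lesssim(1+\sigma)^2R. \tag{9}
$$

### 3.3 The sector estimate

**Proposition 5.** *There is $C_0=C_0(\Lambda)$ such that, if $\kappa_0$ is small enough,*
$$
\|(T+\lambda)^{-1}\|\lesssim\frac{(1+\sigma)^2}{\operatorname{Re}\lambda}\qquad\text{whenever }\operatorname{Re}\lambda>C_0\sigma|\operatorname{Im}\lambda| .
$$

*Proof.* By (4) and (8), it suffices to show that $(\mathcal A+\lambda B)u=F$ implies
$$
\gamma\operatorname{Re}\lambda\,\|u\|\lesssim(1+|\lambda|)\|F\|. \tag{10}
$$
Let $\mathbf w$ be as in (6), and put $b=\langle Bu,\bar u\rangle=\mathbf a(\mathbf w,\bar{\mathbf w})$. Then
$$
a(u,\bar u)+\lambda b=\langle F,\bar u\rangle. \tag{11}
$$
By (6), $(M+\lambda)^\top Bu=F-i\gamma'\mathcal Nu+\mathcal C^\top\mathbf w$. Test this with $(M+\lambda)^{-1}\bar u$, and use (4), (7) and Lemma 4. The result is
$$
b=-i\gamma'\int_\Omega\frac{n|u|^2}{m+\lambda}+O\Big(\frac{(\|F\|+\kappa\|\mathbf w\|)\|u\|}{1+|\lambda|}\Big). \tag{12}
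$$

*Small $\sigma$.* Suppose $\sigma\le1$, so that $\|\mathbf w\|\lesssim\|u\|$. The function $\zeta=\lambda/(m+\lambda)$ satisfies
$$
|\zeta|\le1,\qquad\operatorname{Re}\zeta=\frac{m\operatorname{Re}\lambda+|\lambda|^2}{|m+\lambda|^2}\ge\omega:=\frac{\operatorname{Re}\lambda}{1+|\lambda|}.
$$
By (11) and (12),
$$
a(u,\bar u)-i\gamma'\int_\Omega n\zeta|u|^2=O(\mathcal E),\qquad\mathcal E=\|F\|\|u\|+\frac{\kappa|\lambda|}{1+|\lambda|}\|u\|^2 .
$$
Apply (2) to $a$, whose scaled absorption is $\gamma-\gamma'$. The imaginary part gives $\gamma\omega\|u\|_0^2\lesssim\mathcal E$. The real part gives $\|u\|^2\le3\|u\|_0^2+O(\mathcal E)$. Hence, for some $C_1\ge1$,
$$
\gamma\operatorname{Re}\lambda\,\|u\|\le C_1\big((1+|\lambda|)\|F\|+\gamma\sigma|\lambda|\|u\|\big).
$$
If $\sigma\le\sigma_0:=1/(4C_1)$ and $C_0\ge4C_1$, then $C_1\sigma|\lambda|\le\frac12\operatorname{Re}\lambda$. This proves (10) for $\sigma\le\sigma_0$.

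*The case $\sigma>\sigma_0$.* By (7) and (12),
$$
|b|\lesssim\gamma\|\mathbf w\|_0^2+\|F\|\|\mathbf w\|+\kappa\|\mathbf w\|^2 .
$$
Also $\|\mathbf w\|^2\le2\|\mathbf w\|_0^2+|b|$ by (2). For small $\kappa_0$, these two inequalities give
$$
\|\mathbf w\|^2\lesssim\|\mathbf w\|_0^2+\|F\|\|\mathbf w\| .
$$
Since $\operatorname{Im}a(u,\bar u)\le0$ and $-\operatorname{Im}b\ge\gamma\|\mathbf w\|_0^2$, the imaginary part of (11) gives
$$
\gamma\operatorname{Re}\lambda\,\|\mathbf w\|_0^2\le\|F\|\|u\|+|\operatorname{Im}\lambda||b| .
$$
Combining the last three displays,
$$
\gamma\operatorname{Re}\lambda\,\|\mathbf w\|\le C_2\big((1+|\lambda|)\|F\|+\gamma(1+\sigma)|\operatorname{Im}\lambda|\|\mathbf w\|\big).
$$
If $C_0\ge2C_2(1+1/\sigma_0)$, the last term can be absorbed. Then (10) follows from (7). ∎

### 3.4 Conclusion

Apply Lemma 3 with $\cot\theta=C_0\sigma+1/\log R$. By (5), (9) and Proposition 5, we may take
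$$
\mathsf{ab}\lesssim(1+\sigma)^3R,\qquad K\lesssim\frac{(1+\sigma)^2}{\cos\theta}\lesssim(1+\sigma)^2\log R .
$$
We have $\pi/(2\theta)\le1+2\cot\theta$. Moreover, $\log(16\mathsf{ab})$ is bounded both by $C+3\sigma+\log R$ and by $C\log R$. Therefore
$$
\log\mathsf N\le C+(1+C\sigma)\log R .
$$
GMRES minimizes the residual over polynomials with $q(0)=1$, so $\lceil\mathsf N\log((2+K)/\mathrm{tol})\rceil$ iterations suffice. Since $1+\sigma\le R^\sigma$, this is the stated bound. ∎

## 4. A boundary-layer estimate on polyhedra

For Theorem 2 we must control waves that graze faces or meet edges and corners. The estimate of this section does so without any boundary regularity theory.

From now on, $A,n$ are as in Theorem 2, and constants may depend on all the data fixed there. Put
$$
\hbar=1/k,\qquad\mathcal H=-\hbar^2\nabla\cdot A\nabla-n .
$$
Let $D$ be a bounded Lipschitz polyhedron, and let $S_r=\{x\in\mathbb R^d:\operatorname{dist}(x,\partial D)\le r\}$. For a unit vector $e$, let $\Phi^e_t$ be the flow of $X_e=Ae/(Ae\cdot e)$.

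**Lemma 6.** *There are $r_0,C>0$ and finitely many triples $(e,t_*,L)$, with $L\ge1$, such that the following holds. If $r\le r_0$ and $x\in S_r$, then for one of the triples*
$$
|x\cdot e-t_*|\le Cr,\qquad\operatorname{dist}(\Phi_t^e(x),D)>r\quad\text{for }Lr\le t\le2Lr .
$$

*Proof.* Triangulate $\overline D$. By induction on $j$ we prove, for every $\mathsf m\ge1$, the assertion for points within distance $\mathsf mr$ of a $j$-simplex $\Sigma\subset\partial D$.

Let $Z$ be the tangent space of $\Sigma$. Let $\mathcal K\ne\mathbb R^d$ be the closed tangent cone of $\overline D$ along the relative interior of $\Sigma$, so that $\mathcal K+Z=\mathcal K$. There is $c_1>0$ such that, for $y\in\Sigma$, the sets $\overline D$ and $y+\mathcal K$ agree in the ball about $y$ of radius $c_1\operatorname{dist}(y,\partial\Sigma)$. For $j=0$ the radius is $c_1$.

Since $A(y)$ is positive definite, $A(y)Z^\perp+Z=\mathbb R^d$. So some unit vector $e\perp Z$ has $X_e(y)\notin\mathcal K$. By compactness, there are $c_2>0$ and finitely many unit vectors $e\perp Z$ such that every $y\in\Sigma$ satisfies $\operatorname{dist}(X_e(y),\mathcal K)\ge c_2$ for one of them. Let $t_*$ be the constant value of $y\cdot e$ on $\Sigma$, and let $L=\max\{1,(\mathsf m+2)/c_2\}$.

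If $|x-y|\le\mathsf mr$, then $|x\cdot e-t_*|\le\mathsf mr$. For $Lr\le t\le2Lr$ and small $r$,
$$
\operatorname{dist}(\Phi^e_t(x),y+\mathcal K)\ge c_2t-\mathsf mr-O(r^2)>r .
$$
For a sufficiently large constant $\mathsf m'$, the distance to $D$ then also exceeds $r$, provided $j=0$ or $\operatorname{dist}(y,\partial\Sigma)\ge\mathsf m'r$. In the remaining case, $x$ is within $(\mathsf m+\mathsf m')r$ of a $(j-1)$-simplex, and the induction hypothesis applies. ∎

**Lemma 7.** *Let $\hbar\le1$, and let $v\in C_c^\infty(\mathbb R^d)$ be supported in $D\cup S_\hbar$. Suppose*
$$
\mathcal Hv=\hbar f+\hbar^{1/2}g,\qquad\operatorname{supp}g\subset S_\hbar,\qquad\|v\|+\|f\|_{L^2}+\|g\|_{L^2}\le1 .
$$
*Then $\|v\|_{L^2(S_r)}\le C\hbar^{1/2}(r/\hbar)^2$ for all $r\ge\hbar$.*

*Proof.* Let
$$
Q=\sup_{r\ge\hbar}\hbar^{-1/2}(\hbar/r)^2\|v\|_{L^2(S_r)}<\infty .
$$
We prove $Q^2\lesssim1+Q$.

*Step 1: a two-point identity.* Fix $e$, and use coordinates $x=\Phi^e_t(x')$ with $x'\in e^\perp$. Then $t=x\cdot e$ and $A\nabla t\cdot\nabla x'_i=0$. After division by $Ae\cdot e$, the equation becomes
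$$
-\hbar^2\partial_t^2v+\mathcal L(t)v=F,\qquad|F|\lesssim\hbar(|f|+|\hbar\nabla v|)+\hbar^{1/2}|g| .
$$
Here $\mathcal L(t)=-\hbar^2\nabla'\cdot A'\nabla'-n'$ has smooth real coefficients and is symmetric in $L^2(dx')$. All coefficients and Jacobians are uniformly controlled on the support of $v$.

Let $W(t,s)=(v(t),v(s))$, the Hermitian product in $L^2(dx')$. Then
$$
\hbar^2(\partial_t^2-\partial_s^2)W=\big((\mathcal L(t)-\mathcal L(s))v(t),v(s)\big)-(F(t),v(s))+(v(t),F(s)).
$$
Integrate the modulus along the line $t-s=z$. After one integration by parts in $x'$, the first term contributes $O(|z|)$. The others contribute $O(\hbar+\hbar^{1/2}\|v\|_{L^2(S_{\hbar+C|z|})})$, because $g$ is supported in $S_\hbar$. Thus
$$
\int\big|[(\partial_t^2-\partial_s^2)W](t,t-z)\big|\,dt\lesssim\hbar^{-1}(1+Q)(1+|z|/\hbar)^2. \tag{13}
$$

*Step 2: a positive test kernel.* Choose a real $\psi\in C_c^\infty(1,2)$ with integral one and vanishing moments of orders $1$ to $4$. Put $\phi(t)=2\psi(2t)-\psi(t)$. Split $\phi=\phi_++\phi_-$ into its positive and negative frequency parts. Since $\hat\phi(\xi)=O(\xi^5)$ at zero, we have $\hat\phi_\pm\in W^{5,1}$, and so $|\phi_\pm(t)|\lesssim(1+|t|)^{-5}$.

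Regard $P=\phi_\pm(t)\overline{\phi_\pm(s)}$ as a function of $\alpha=t+s$ and $z=t-s$. Then
$$
\int P\,dz=2(\phi_\pm*\overline{\phi_\pm})(\alpha)=0,
$$
because the two factors have Fourier transforms supported in opposite half-lines. Define
$$
G=\tfrac14\int_{-\infty}^{\alpha}\int_{-\infty}^{z}P\,dz'\,d\alpha' .
$$
Then $(\partial_t^2-\partial_s^2)G=P$. The vanishing integral also gives
$$
|G|\le\iint_{|z'|\ge|z|}|P|\lesssim(1+|z|)^{-4}.
$$
Integrate by parts and use (13). For all $t_0\in\mathbb R$ and $r>0$ we obtain
$$
\begin{aligned}
\Big\|\int\phi_\pm(t)\,v(t_0+rt)\,dt\Big\|_{L^2(dx')}^2
&=\iint G\Big(\frac{t-t_0}r,\frac{s-t_0}r\Big)(\partial_t^2-\partial_s^2)W\,dt\,ds\\
&\lesssim(1+Q)\frac r\hbar\Big(1+\frac r\hbar\Big)^2 ,
\end{aligned}
$$
where $G$ is written in the variables $(t,s)$.

Put $v_r(t_0)=\int\psi(t)v(t_0+rt)\,dt$. Then $v_{r/2}(t_0)-v_r(t_0)=\int\phi(t)v(t_0+rt)\,dt$. Summing over the scales $2^{-j}r$, $j\ge0$, gives
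$$
\|v(t_0)-v_r(t_0)\|^2_{L^2(dx')}\lesssim(1+Q)(r/\hbar)^3\qquad(r\ge\hbar). \tag{14}
$$

*Step 3: using the exterior.* Let $\hbar\le r\le r_0$. By Lemma 6, each $x\in S_r$ lies in one of finitely many slabs $|x\cdot e-t_*|\le Cr$ and satisfies $v_{Lr}(x)=0$ in the corresponding coordinates. Integrate (14), at scale $Lr$, over these slabs. This gives
$$
\|v\|^2_{L^2(S_r)}\lesssim(1+Q)\,\hbar\,(r/\hbar)^4 .
$$
Radii $r>r_0$ contribute $O(1)$ to the supremum defining $Q$. Hence $Q^2\lesssim1+Q$. ∎

## 5. Proof of Theorem 2

In this section the discrete objects carry a subscript $h$. Symbols without it denote the continuous analogues: $V=H^1(\Omega)$, $\mathbf V=\prod_\ell H^1(\Omega_\ell)$, and $I_h$ is omitted from $E,J,M$. As in §3.1, $\mathcal C=\mathbf AJ-E^\top\mathcal A$ has norm $O(\hbar)$. All the forms are uniformly bounded, by the trace inequality
$$
\|v\|_{L^2(\partial D)}\lesssim\hbar^{-1/2}\|v\|. \tag{15}
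$$

For $\lambda\ge0$, add the extra subdomain $\Omega_0=\Omega$ with weight $\chi_0=\sqrt\lambda$. Denote the enlarged objects by $\mathbf V^+,\mathbf a^+,\mathbf A^+,E_\lambda,J_\lambda$. Then
$$
E_\lambda J_\lambda=M+\lambda,\qquad\mathcal C^+:=\mathbf A^+J_\lambda-E_\lambda^\top\mathcal A=(0,\mathcal C).
$$

### 5.1 A constrained stability estimate

**Proposition 8.** *Fix $\lambda_1>0$. Let $k$ be large, $0\le\varepsilon\le k^2$ and $0\le\lambda\le\lambda_1$. Let $\mathbf Y$ be either $\mathbf V^+$ or $\ker E_\lambda$. Then*
$$
\|\mathbf y\|\lesssim k\sup_{0\ne\boldsymbol\varphi\in\mathbf Y}\frac{|\mathbf a^+(\mathbf y,\boldsymbol\varphi)|}{\|\boldsymbol\varphi\|}\qquad\text{for all }\mathbf y\in\mathbf Y .
$$

The case $\mathbf Y=\mathbf V^+$ is the nontrapping bound for the interior impedance problem on arbitrary Lipschitz polyhedra. In [1, §3.2] this bound is derived for smooth domains from [16], and is assumed for polyhedral subdomains.

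*Proof.* We argue by contradiction with defect measures, as in [17], using the standard semiclassical calculus [18, Ch. 4]. Suppose that, along a sequence $\hbar\to0$, we have $\|\mathbf y\|=1$ and the supremum is $o(\hbar)$.

*Step 1: first consequences.* Testing with $\bar{\mathbf y}\in\mathbf Y$ and using (2) gives
$$
\|\mathbf y\|_0^2\ge\tfrac12-o(1),\qquad\gamma=o(\hbar),\qquad\|y_\ell\|_{L^2(\partial\Omega_\ell)}=o(1). \tag{16}
$$
Suppose $\mathbf Y=\ker E_\lambda$. For $\boldsymbol\varphi\in\mathbf V^+$, put $v=(M+\lambda)^{-1}E_\lambda\boldsymbol\varphi$. Then $\boldsymbol\varphi-J_\lambda v\in\mathbf Y$ and $\mathbf a^+(\mathbf y,J_\lambda v)=\langle\mathcal C^+v,\mathbf y\rangle$. Hence
$$
|\mathbf a^+(\mathbf y,\boldsymbol\varphi)|\le o(\hbar)\|\boldsymbol\varphi\|+C\hbar\|E_\lambda\boldsymbol\varphi\|\qquad(\boldsymbol\varphi\in\mathbf V^+). \tag{17}
$$
If $\mathbf Y=\mathbf V^+$, then (17) holds without its last term.

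*Step 2: extension and smoothing.* Let $\tilde y_\ell$ be the extension of $y_\ell$ by zero to $\mathbb R^d$. For $\varphi\in H^2(\mathbb R^d)$, Green's formula gives
$$
\int\tilde y_\ell\,\mathcal H\varphi=a_{\varepsilon,\Omega_\ell}(y_\ell,\varphi)+i\gamma\int n\tilde y_\ell\varphi+\hbar^2\int_{\partial\Omega_\ell}y_\ell\,(i\eta\sqrt n\,\varphi-A\nabla\varphi\cdot\mathbf n), \tag{18}
$$
where $\mathbf n$ is the outward normal.

Choose a real even $\varrho\in C_c^\infty(\{|x|<1\})$ with $\hat\varrho>0$ everywhere. For example, take $\varrho=(\varrho_0*\varrho_0)^2$ for a small even bump $\varrho_0$. Let $\mathcal M$ be convolution with $\hbar^{-d}\varrho(\cdot/\hbar)$, and put $v_\ell=\mathcal M\tilde y_\ell$.

Take $\varphi=\mathcal M\psi$ in (18), with $\psi\in L^2$. By (15) and (16), the boundary term equals $\hbar^{1/2}\int g_\ell\psi$, where $\|g_\ell\|_{L^2}=o(1)$ and $g_\ell$ is supported within distance $\hbar$ of $\partial\Omega_\ell$. The other two terms are $O(\hbar)\|\psi\|_{L^2}$, by (16) and (17). Since $[\mathcal H,\mathcal M]=O(\hbar)$ on $L^2$,
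$$
\mathcal Hv_\ell=\hbar f_\ell+\hbar^{1/2}g_\ell,\qquad\|f_\ell\|_{L^2}+\|v_\ell\|\lesssim1 .
$$
So Lemma 7 applies to a fixed multiple of $v_\ell$, with $D=\Omega_\ell$.

*Step 3: the commutator estimate.* Let $b\in C_c^\infty(\mathbb R^{2d})$ be real, with semiclassical Weyl quantization $b^w$. Put $\mathcal B=\mathcal Mb^w\mathcal M$. For every $j$, the kernels of $b^w$, $\mathcal B$ and $\hbar\nabla\mathcal B$ are
$$
O\big(\hbar^{-d}(1+|x-x'|/\hbar)^{-j}\big). \tag{19}
$$
Take $\varphi_\ell=\overline{\mathcal B\tilde y_\ell}$ in (18), and sum over $\ell=0,\dots,N$. We claim that all three terms on the right are $o(\hbar)$. For the second term this follows from (16).

The boundary term is $\hbar^{1/2}\sum_\ell\int g_\ell\,\overline{b^wv_\ell}$. By (19), Minkowski's inequality and Lemma 7,
$$
\|b^wv_\ell\|_{L^2(S_\hbar)}\lesssim\int(1+|z|)^{-d-3}\,\|v_\ell\|_{L^2(S_{\hbar(1+|z|)})}\,dz\lesssim\hbar^{1/2}.
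$$
So this term is $o(\hbar)$.

For the first term we use (17). When $\mathbf Y=\ker E_\lambda$, we must also estimate $E_\lambda\boldsymbol\varphi$. Extend each $\chi_\ell$ to a bounded real Lipschitz function on $\mathbb R^d$. The constraint says that $\sum_\ell\chi_\ell\tilde y_\ell=0$. Hence, on $\Omega$,
$$
\overline{E_\lambda\boldsymbol\varphi}=\sum_\ell[\chi_\ell,\mathcal B]\tilde y_\ell .
$$
By (19) and Schur's test, $\|E_\lambda\boldsymbol\varphi\|=O(\hbar)$. This proves the claim. Therefore
$$
\sum_\ell(\mathcal H\mathcal B\tilde y_\ell,\tilde y_\ell)_{L^2}=o(\hbar). \tag{20}
$$

*Step 4: the defect measure vanishes.* By [18, Thm. 5.2], along a subsequence there is a nonnegative Radon measure $\mu$ such that
$$
\sum_\ell(b^w\tilde y_\ell,\tilde y_\ell)_{L^2}\to\int b\,d\mu\qquad\text{for all }b\in C_c^\infty .
$$
It is supported over $\overline\Omega$. The operators $\mathcal H$ and $\mathcal B$ are symmetric, with principal symbols $\mathfrak p$ and $\hat\varrho^{\,2}b$. So (20), and its imaginary part divided by $\hbar$, give
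$$
\int\mathfrak p\,\hat\varrho^{\,2}b\,d\mu=0,\qquad\int\{\mathfrak p,\hat\varrho^{\,2}b\}\,d\mu=0 .
$$
Since $\hat\varrho>0$, the measure $\mu$ is supported in $\{\mathfrak p=0\}$ and is invariant under the Hamiltonian flow. Its support thus consists of complete trajectories over $\overline\Omega$. By the nontrapping hypothesis, $\mu=0$.

Extension by zero is bounded on $H^{1/4}$ of a Lipschitz domain. By interpolation, $\|\tilde y_\ell\|_{H^{1/4}}\lesssim\hbar^{-1/4}$. So no $L^2$ mass escapes to infinite semiclassical frequency. The supports are bounded, so $\mu=0$ forces $\|\mathbf y\|_0\to0$. This contradicts (16). ∎

### 5.2 The continuous preconditioned operator

By Proposition 8 and the symmetry of the forms, $\mathcal A$ and $\mathbf A$ are invertible, with inverses of norm $O(k)$. Hence $T=M-E\mathbf A^{-1}\mathcal C$ is uniformly bounded. Fix $\lambda_1\ge2\sup\|T\|+2$. We claim that
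$$
\|u\|\lesssim\|(T+\lambda)u\|\qquad(u\in V,\ 0\le\lambda\le\lambda_1). \tag{21}
$$

Let $f=(T+\lambda)u$ and $\mathbf w=(\mathbf A^+)^{-1}E_\lambda^\top\mathcal Au$, so that $E_\lambda\mathbf w=f$. Put $v=f/(m+\lambda)$. Then $\mathbf y=\mathbf w-J_\lambda v$ lies in $\ker E_\lambda$, and
$$
\mathbf a^+(\mathbf y,\boldsymbol\varphi)=-\langle\mathcal C^+v,\boldsymbol\varphi\rangle\qquad(\boldsymbol\varphi\in\ker E_\lambda).
$$
Proposition 8 gives $\|\mathbf y\|\lesssim\|f\|$, so $\|\mathbf w\|\lesssim\|f\|$. Next,
$$
(M+\lambda)^\top\mathcal Au=J_\lambda^\top\mathbf A^+\mathbf w=\mathcal A(M+\lambda)v+(\mathcal C^+)^\top\mathbf w .
$$
Since $m$ is Lipschitz, $\|\mathcal AM-M^\top\mathcal A\|\lesssim\hbar$. Therefore $\|\mathcal A(u-v)\|\lesssim\hbar\|f\|$, and (21) follows.

### 5.3 Discretization

Let $\mathcal G=\mathbf A^{-1}-\mathbf A_h^{-1}$, where functionals are restricted to $\mathbf V_h$ in the second term. By the definition of $\vartheta$, $\|\mathcal G\|_{L^2\to\mathbf V}\lesssim k\vartheta$. Since $\mathcal G^\top=\mathcal G$, also $\|\mathcal G\|_{\mathbf V'\to L^2}\lesssim k\vartheta$.

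Let $\mathbf N$ be the block mass operator with weight $n$. For $F\in\mathbf V'$, put $\mathbf v=(\mathbf A+2\mathbf N)^{-1}F$. By (2), this is well defined and $\|\mathbf v\|\le\|F\|$. Then
$$
\mathcal GF=2\mathcal G\mathbf N\mathbf v+\mathbf e,\qquad\mathbf e=\mathcal G\mathbf A\mathbf v,\qquad\|\mathbf e\|_0\lesssim k\vartheta\|F\| .
$$
Since $\mathbf e-\mathbf v\in\mathbf V_h$, Galerkin orthogonality and (2) give $\|\mathbf e\|^2\le2\|\mathbf e\|_0^2+|\mathbf a(\mathbf e,\bar{\mathbf v})|$. Hence
$$
\|\mathcal G\|_{\mathbf V'\to\mathbf V}\lesssim1+k\vartheta,\qquad\|\mathbf A_h^{-1}\|\lesssim k .
$$

On $V_h$ we have
$$
T_h-T=(M_h-M)-(E_h-E)\mathbf A_h^{-1}\mathcal C_h-E\mathbf A_h^{-1}(\mathcal C_h-\mathcal C)+E\mathcal G\mathcal C .
$$
By Lemma 4, each of the three differences in parentheses is $O(h)$ on the discrete spaces. Also $\mathcal C$ and $\mathcal C_h$ are $O(1/k)$. Therefore
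$$
\|(T_h-T)u\|\lesssim(kh+\vartheta+k^{-1})\|u\|\qquad(u\in V_h).
$$

For small $c$ and large $k_0$, estimate (21) thus holds for $T_h$ on $V_h$, and $\|T_h\|\le\lambda_1/2$. The space $V_h$ is finite-dimensional, and a Neumann series handles $\lambda\ge\lambda_1$. So
$$
\|(T_h+\lambda)^{-1}\|\le\frac{C_3}{1+\lambda}\qquad\text{for all }\lambda\ge0 .
$$
Another Neumann series gives $\|(T_h+\lambda)^{-1}\|\lesssim1/|\lambda|$ in the fixed sector $|\operatorname{Im}\lambda|<\operatorname{Re}\lambda/(2C_3)$. Lemma 3 now applies with constants independent of $k$, $h$ and $\varepsilon$. This proves Theorem 2. ∎
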